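\documentclass[leqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\V}{\mathcal V}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\ch}{\operatorname{char}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\begin{document}

\title{Initial ideals of weighted forms in arbitrary characteristic}
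\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Give the variables $x,y,z$ the weights $1,2,3$, let $f$ be a general form of weight $e$ over an infinite field, and let $I=(x,y)^\ell+(f)$ with $\ell\geq2$.
We prove that $I$ contains no nonzero polynomial of degree less than $\ell$ if and only if $e\geq\ell+2$.
The case $e=\ell+2=3m$ is a conjecture of Beorchia, Lella and Schlesinger, proved by Sammartano and Schlesinger in characteristic zero and left open by them in positive characteristic.
For $e=3m$ we also find, in every characteristic, all the pairs $(\ell,m)$ for which $I$ has the expected affine Hilbert function.
In four or more variables the analogous conjecture is false, and we prove substitutes for forms of large weight.
\end{abstract}

\maketitle

\section{Introduction}

A classical question asks how large the genus of a space curve can be, given its degree and a lower bound for the degrees of the surfaces through it.
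Suppose that a locally Cohen-Macaulay curve of degree $d$ in $\mathbb P^3$ lies on no surface of degree less than $s$.
Beorchia \cite{B} in characteristic zero, and Schlesinger \cite{S} in general, showed that $d\geq s$ and that the arithmetic genus is at most
\begin{equation}\label{Bound}
g(d,s)=\begin{cases}
(s-1)d+1-\binom{s+2}{3}&\text{if } s\leq d\leq 2s,\\
\binom{d-s}{2}-\binom{s-1}{3}&\text{if } d\geq 2s+1.
\end{cases}
\end{equation}
Beorchia, Lella and Schlesinger \cite{BLS} reduced the sharpness of this bound, for $d=s$ and for $d\geq2s-1$, to a statement on weighted forms.

Let $\kk$ be an infinite field and let $P=\kk[x,y,z]$, where $x,y,z$ have weights $1,2,3$.
Put $\fa=(x,y)$ and $\fm=(x,y,z)$.
A \emph{form} is a polynomial that is homogeneous for the weight, whereas \emph{degree} always means standard degree.
Initial ideals refer to an arbitrary term order refining the degree.

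\begin{conj}[{\cite[Conjecture B]{BLS}}]\label{Conj1}
If $f$ is a general form of weight $3m$, then every nonzero element of $\fa^{3m-2}+(f)$ has degree at least $3m-2$.
Equivalently, the initial ideal of $\fa^{3m-2}+(f)$ is $\fm^{3m-2}$.
\end{conj}

Sammartano and Schlesinger \cite{SS} pointed out the analogy with the conjecture of Moreno-Soc\'ias \cite{MS}, and worked with the following equivalent version.

\begin{conj}[\cite{SS}]\label{Conj2}
If $f$ is a general form of weight $3m$, then multiplying by $f$ and discarding the terms of degree less than $3m-2$ gives a bijection $P/\fa^{3m-2}\to\fm^{3m-2}/\fa^{3m-2}$.
\end{conj}

The main theorem of \cite{SS} establishes both conjectures in characteristic zero.
Its proof finds a monomial with nonzero integer coefficient in each of the relevant determinants.
An example in that paper shows that there may be no coefficient equal to $\pm1$, and the case of positive characteristic is left open there.
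We remove the hypothesis on the characteristic, and we allow the exponent and the weight to vary independently.

\begin{thm}\label{ThmDegree}
Let $\ell\geq2$, and let $f\in P$ be a general form of weight $e\geq1$.
The ideal $\fa^\ell+(f)$ contains no nonzero polynomial of degree less than $\ell$ if and only if $e\geq\ell+2$.
\end{thm}

When $e=3m$, the ideal $I=\fa^\ell+(f)$ has colength $m\binom{\ell+1}2$, and we can say more.
Let $R=P/\fa^\ell$, let $R^{\leq t}$ be the span of its monomials of degree at most $t$, and let
\[
\pi_t\colon R^{\leq t}\longrightarrow P/I
\]
be the natural map.
The rank of $\pi_t$ is the affine Hilbert function of $I$.
We write $J_t=\fa^\ell+\fm^t$.

\begin{thm}\label{ThmMain}
Let $\ell,m\geq1$, let $f\in P$ be a general form of weight $3m$, and put $I=\fa^\ell+(f)$ and $\theta=m+\frac23(\ell-1)$.
The following are equivalent:
\begin{enumerate}
\item for every $t$, the map $\pi_t$ is injective or surjective;
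\item $J_{\ceil\theta}\subseteq\ini(I)\subseteq J_{\floor\theta}$;
\item $\ell\leq3m$ if $m$ is odd, $\ell\leq3m+2$ if $m$ is even, and $(\ch\kk,m,\ell)\neq(2,2,6),(2,2,7)$.
\end{enumerate}
\end{thm}

\begin{corollary}\label{CorMain}
Conjectures \ref{Conj1} and \ref{Conj2} hold over every infinite field.
In the setting of Theorem \ref{ThmMain}, the ideal $\ini(I)$ is a power of $\fm$ exactly when $\ell=3m-2$, or when $\ell=3m+1$ with $m$ even and $(\ch\kk,m)\neq(2,2)$.
\end{corollary}

Through \cite{BLS}, the geometric conclusion of \cite{SS} then extends to all characteristics; see Remark \ref{RemGenus}.

The same question makes sense in $n$ variables.
Let $P=\kk[x_1,\dots,x_{n-1},z]$ with weights $1,\dots,n-1,n$, let $\fa=(x_1,\dots,x_{n-1})$ and $\fm=\fa+(z)$, and again put $J_t=\fa^\ell+\fm^t$.
Take $k\geq1$, $m\geq k+1$, and
\[
\ell=nk+1,\qquad \theta=m+(n-1)k .
\]
For a general form $f$ of weight $nm$, the ideals $I=\fa^\ell+(f)$ and $J_\theta$ have the same colength, and for $n=3$ Theorem \ref{ThmMain} gives $\ini(I)=J_\theta$.
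If $m=k+1$, then $J_\theta=\fm^\ell$, and this equality is the literal analogue of Conjecture \ref{Conj1}.

\begin{thm}\label{ThmMore}
With this notation, let $n\geq4$.
\begin{enumerate}
\item If $m\geq(n-1)k$, then $J_{\theta+n-2}\subseteq\ini(I)\subseteq J_{\theta-n+2}$.
\item If $n=4$ and $m\geq3k$, then $\ini(I)=J_\theta$.
\item If $m=k+1$ and $m\not\equiv0,1\pmod{n-1}$, then $\ini(I)\neq J_\theta$.
\item If $n\geq5$ and $k=1$, then $\ini(I)\neq J_\theta$ for every $m$.
\end{enumerate}
\end{thm}

Thus the analogue of Conjecture \ref{Conj1} fails for every $n\geq4$, while its version for forms of large weight holds for $n=4$ and fails for every $n\geq5$.
We do not decide the equality $\ini(I)=J_\theta$ for the remaining triples $(n,k,m)$.
Nor do we compute the affine Hilbert function in three variables when the conditions of Theorem \ref{ThmMain} fail.

Here is the plan of the proof of Theorem \ref{ThmMain}.
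We encode all the maps $\pi_t$ in one vector bundle on $\mathbb P^1$, which has to be shown to be balanced.
We then specialize $f$ to
\[
g(x^3,y^3,z)+\tau\,xy\,g'(x^3,y^3,z)
\]
and let $\tau$ tend to $0$.
Sorting monomials by their exponents modulo $3$, the bundle breaks into \emph{simple} and \emph{double blocks}.
Each block is treated by an induction that separates the terms not divisible by $y$, in the spirit of the Horace method \cite{Hi}.
Two ingredients come from \cite{SS}: the bijection behind \eqref{Square}, and the matching of the exponent $b$ of $y$ with the exponents $2b$ and $2b+1$, which appears there in the triangular region and guides our induction.
No result of \cite{SS} is assumed.

\subsection*{Structure of the paper}
Section \ref{SecPrelim} sets up the vector bundles.
Section \ref{SecRed} reduces the problem to the blocks, which are studied in Sections \ref{SecSimple} and \ref{SecDouble}.
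Section \ref{SecExamples} shows that condition (3) of Theorem \ref{ThmMain} is necessary and concludes the proof of that theorem.
Theorems \ref{ThmDegree} and \ref{ThmMore} are proved in Sections \ref{SecOther} and \ref{SecMore}.

\subsection*{Notation}
We always put $N=\ell-1$ and $A=\kk[x_1,\dots,x_{n-1}]/(x_1,\dots,x_{n-1})^\ell$, so that $R=P/\fa^\ell=A[z]$.
In Sections \ref{SecRed}--\ref{SecOther} we have $n=3$ and $(x_1,x_2)=(x,y)$.
Linear spans are written $\langle\ \rangle$.
The word \emph{general} refers to a nonempty Zariski open subset of an affine space.
In particular, finitely many open conditions hold for a general element as soon as each of them holds for some element.

\section{Preliminaries}\label{SecPrelim}

Let $E$ be a finite-dimensional vector space, graded by degree and by weight, and let $E_j$ be its part of degree $j$.
Denote by $E[z^{\pm1}]^{\leq t}$ the sum of the spaces $E_jz^c$ with $c\in\mathbb Z$ and $j+c\leq t$.
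Let $F$ be a $\kk[z^{\pm1}]$-linear automorphism of $E[z^{\pm1}]$, homogeneous for the weight.
The free $\kk[z]$-module $F(E[z])$ and the free $\kk[z^{-1}]$-module $E[z^{\pm1}]^{\leq0}$ glue to a vector bundle $\V=\V(E,F)$ on $\mathbb P^1$.
By the \v Cech complex, $H^0(\V(t))$ and $H^1(\V(t))$ are the kernel and the cokernel of
\begin{equation}\label{Cech}
F\colon E[z]\longrightarrow E[z^{\pm1}]/E[z^{\pm1}]^{\leq t}.
\end{equation}
We grade both groups by the weight in the target.
The construction is compatible with tensor products, duals and $F$-stable graded subquotients of $E$.

\begin{defn}
By Grothendieck's theorem (see \cite{HM}) we can write $\V\cong\bigoplus_i\OO(-d_i)$.
We call the $d_i$ the \emph{indices} of $\V$.
The bundle is \emph{balanced} if its indices differ by at most $1$, and \emph{pure of index $\theta$} if they all equal $\theta$.
\end{defn}

Taking determinants, we get $\sum_id_i=\deg\det F+\sum_jj\dim E_j$.

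\begin{remark}\label{RemOpen}
All the indices are $\geq a$ if and only if $H^0(\V(a-1))=0$, and all are $\leq b$ if and only if $H^1(\V(b-1))=0$.
These conditions are open in families.
Since \eqref{Cech} is a finite matrix in each weight, the vanishing of $H^0$ or $H^1$ in a single weight is open as well.
If the mean $\theta$ of the indices is an integer, then $\V$ is pure if and only if $H^0(\V(\theta-1))=0$.
An extension of pure bundles of the same index is pure.
\end{remark}

\begin{prop}\label{PropDict}
Let $f$ be a form of weight $nm$ in which $z^m$ occurs.
Put $I=\fa^\ell+(f)$ and $\V_f=\V(A,f)$.
\begin{enumerate}
\item The mean of the indices of $\V_f$ is $\theta=m+(n-1)N/n$.
\item There is an exact sequence
\[
0\to H^0(\V_f(t))\to R^{\leq t}\xrightarrow{\ \pi_t\ }P/I\to H^1(\V_f(t)),
\]
whose last map is onto if $t\geq N-1$.
\item The map $\pi_t$ is injective if and only if $\ini(I)\subseteq J_{t+1}$, and surjective if and only if $J_{t+1}\subseteq\ini(I)$.
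\end{enumerate}
In particular, if the indices of $\V_f$ lie between the integers $a$ and $b$, then $J_b\subseteq\ini(I)\subseteq J_a$.
\end{prop}

\begin{proof}
Up to a scalar, $f$ acts on $A[z^{\pm1}]$ as $z^m$ times a unipotent operator.
The monomials of $A$ correspond to those of degree $N$ in $n$ variables, so by symmetry their mean degree is $(n-1)N/n$.
This proves (1).
The inclusion $fR\subseteq R$ makes $\V_f$ a subsheaf of $\V(A,1)=\bigoplus_{j=0}^NA_j\otimes\OO(-j)$, with quotient $P/I$ supported at $z=0$.
This gives (2).
Since the term order refines the degree, the standard monomials of $I$ of degree at most $t$ form a basis of the image of $\pi_t$, and (3) follows.
\end{proof}

\section{Reduction to forms in $x^3$, $y^3$ and $z$}\label{SecRed}

Put $X=x^3$ and $Y=y^3$; both have degree $3$.
Let $B_r=\kk[X,Y]/(X,Y)^{r+1}$, with $B_r=0$ for $r<0$.
Let $G_m$ be the space of forms of weight $3m$ in $\kk[X,Y,z]$.
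Let $\eps$ be a symbol with $\eps^2=0$, of degree $2$ and weight $3$; it will play the role of $xy$.
For $g\in G_m$ and $g'\in G_{m-1}$, with $z^m$ occurring in $g$, we call
\[
\mathcal S_r=\V(B_r,g)\qquad\text{and}\qquad\mathcal D_r=\V(B_r[\eps],g+\eps g')
\]
a \emph{simple block} and a \emph{double block}.
The means of their indices are $m+2r$ and $m+2r+1$.
The following is the technical core of the paper, and is proved in the next two sections.

\begin{thm}\label{ThmBlocks}
Let $r\geq0$, and let $g\in G_m$ and $g'\in G_{m-1}$ be general.
\begin{enumerate}
\item If $m\geq2\ceil{r/2}$, then $\mathcal S_r$ is pure.
\item If $m\geq r+1$ and $(\ch\kk,m,r)\neq(2,2,1)$, then $\mathcal D_r$ is pure.
\item If $(\ch\kk,m,r)=(2,2,1)$, then $H^0(\mathcal D_1(4))$ and $H^1(\mathcal D_1(4))$ vanish in all weights other than $12$.
\end{enumerate}
\end{thm}

\begin{prop}\label{PropBalanced}
If condition (3) of Theorem \ref{ThmMain} holds, then $\V_f$ is balanced for a general form $f$ of weight $3m$.
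\end{prop}

\begin{proof}
Write $N=3k+\nu$ with $0\leq\nu\leq2$.
By hypothesis, either $k\leq m-1$, or $k=m$ is even and $\nu\leq1$.
As a $\kk[X,Y]$-module,
\[
A=\bigoplus_{0\leq i,j\leq2}A_{ij},\qquad A_{ij}=x^iy^jB_{r(i,j)},\qquad r(i,j)=\floor{(N-i-j)/3}.
\]
Multiplication by $xy$ sends $A_{ij}$ into $A_{i+1,j+1}$, where subscripts are read modulo $3$.
We name each summand by its generator $x^iy^j$, and we link some summands in pairs as in Table \ref{TableBlocks}.
The two members of a pair have the same value of $r$, so $xy$ maps the first isomorphically onto the second.

\begin{table}[ht]
\caption{The blocks of the limit bundle}\label{TableBlocks}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|c|c|l|}
\hline
$\nu$&linked pairs&their $r$&their $\delta$&unlinked summands and their $\delta$\\
\hline
$0$&$(x,x^2y),\ (y,xy^2)$&$k-1$&$0$&$\delta=0$: $1,x^2,xy,y^2,x^2y^2$\\
\hline
$1$&$(xy,x^2y^2)$&$k-1$&$1$&$\delta=0$: $1,x^2,y^2$;\quad $\delta=1$: $x,y,x^2y,xy^2$\\
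\hline
$2$&$(1,xy)$&$k$&$1$&$\delta=1$: $x,y,x^2y,xy^2$;\quad $\delta=2$: $x^2,y^2,x^2y^2$\\
\hline
\end{tabular}
\end{table}

Take general $g\in G_m$ and $g'\in G_{m-1}$, and let $f_\tau=g+\tau xyg'$.
Let $T_\tau$ act as $\tau$ on the second member of each pair, and as the identity on the other summands.
In the operator $T_\tau^{-1}f_\tau T_\tau$, the term $g$ is unchanged.
The term $xyg'$ has coefficient $1$ on the first member of a pair, $\tau^2$ on the second member, and $\tau$ elsewhere.
Hence the bundles $\V_{f_\tau}\cong\V(A,T_\tau^{-1}f_\tau T_\tau)$, for $\tau\neq0$, specialize at $\tau=0$ to a direct sum $\mathcal W$ of twisted blocks.
An unlinked summand $A_{ij}$ contributes $\mathcal S_{r(i,j)}(-i-j)$, and a pair with first member $A_{ij}$ contributes $\mathcal D_{r(i,j)}(-i-j)$.

The simple blocks have $r\leq k$, so that $m\geq2\ceil{r/2}$, and the double blocks have $r\leq m-1$.
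Suppose that the exceptional block of Theorem \ref{ThmBlocks}(3) does not occur.
Then every twisted block is pure, of index $i+j+m+2r$ if it is simple and $i+j+m+2r+1$ if it is double.
This index is $m+2k+\delta$, with $\delta$ as in the table.
Thus $\mathcal W$ is balanced, and so is $\V_f$ for general $f$.

The exceptional block occurs only if $\ch\kk=m=2$ and $\ell\in\{6,7,8\}$.
So we are left with $\ell=8$, where we must show $H^0(\V_f(5))=H^1(\V_f(6))=0$.
Here the twisted simple blocks have index $6$ or $7$, and the remaining summand of $\mathcal W$ is $\mathcal D_1(-2)$, with weights raised by $3$.
A nonzero homogeneous section $s$ of $\mathcal D_1(3)$ would give sections $s$ and $zs$ of $\mathcal D_1(4)$ of different weights.
Therefore $H^0(\mathcal W(5))=0$, and $H^1(\mathcal W(6))$ vanishes outside weight $15$.
The same then holds for a general $\V_f$; only finitely many weights are involved, because $H^1(\V_f(6))=\operatorname{coker}\pi_6$.

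It remains to make $\pi_6$ surjective in weight $15$ for one form $f$.
The $A$-module $P/I$ is free on $1,z$, so its part of weight $15$ has basis $y^6z,\ x^2y^5z$.
For $f=z^2-y^3-x^2y^2$ we have
\[
z^5\equiv y^6z+2x^2y^5z,\qquad y^3z^3\equiv y^6z+x^2y^5z\pmod I,
\]
and these two classes are independent.
\end{proof}

\section{Simple blocks}\label{SecSimple}

In this section and the next we work in one weight at a time, and we set $z=1$.
Then $G_m$ becomes the span of the monomials $X^aY^b$ with $a+2b\leq m$; in particular $G_{m-1}\subseteq G_m$.
For $d\in\mathbb Z$ define subspaces of $B_r$ by
\[
S_{r,d}=\langle X^aY^b: a+2b\leq2r-d\rangle,\qquad U_{r,d}=\langle X^iY^j:2i+j<d\rangle .
\]
The part of $B_r[z]$ of weight $3(2r-d)$ becomes $S_{r,d}$.
A Laurent monomial $X^iY^jz^c$ of weight $3(2r-d+m)$ has degree $m+2r-d+2i+j$.
Hence the homogeneous components of the map \eqref{Cech} for $\mathcal S_r(m+2r-1)$ are the multiplication maps
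\begin{equation}\label{SimpleMap}
g\colon S_{r,d}\longrightarrow B_r/U_{r,d}.
\end{equation}
The permutation $X^aY^b\mapsto X^{r-a-b}Y^a$ of the monomials of $B_r$ shows that
\begin{equation}\label{Square}
\dim S_{r,d}=\dim B_r/U_{r,d}.
\end{equation}

\begin{remark}\label{RemCut}
Suppose that $g$ is a unit of $B_r$.
Then \eqref{SimpleMap} is injective if $d\leq0$, since $U_{r,d}=0$, and if $d>2r$, since $S_{r,d}=0$.
For $c\geq\max(d,0)$, the ideal $(X^c)$ of $B_r$ is contained in $S_{r,d}$, meets $U_{r,d}$ trivially, and is mapped onto itself by $g$.
So \eqref{SimpleMap} is injective if and only if the induced map
\[
S_{r,d}/(X^c)\longrightarrow B_r/\big(U_{r,d}+(X^c)\big)
\]
is injective.
\end{remark}

\begin{lemma}\label{LemmaRow}
Let $1\leq d\leq2r$ and $m\geq r$, with $(r,d,m)\neq(1,1,1)$, and let $g\in G_m$ be general.
If $h\in S_{r,d}\cap\big(\kk[X]+(X^d)\big)$ and $gh\in U_{r,d}+(X^d,Y^2)$, then $h\in(X^d)$.
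\end{lemma}

\begin{proof}
We may assume that $h=\sum c_aX^a$ with $0\leq a\leq\min(d-1,2r-d)$, and we must show $h=0$.
This is an open condition on $g$.
The hypothesis says that $gh$ involves none of the monomials
\[
X^i\quad\big(\ceil{d/2}\leq i\leq\min(r,d-1)\big),\qquad X^iY\quad\big(\floor{d/2}\leq i\leq\min(r,d)-1\big).
\]
If $d\leq r$, take $g=X^{\ceil{d/2}}+Y$.
The first list gives $c_a=0$ for $a<\floor{d/2}$, and the second for $\floor{d/2}\leq a\leq d-1$.
If $r<d<2r$, take $g=X^{\ceil{d/2}}+X^{d-r-1}Y$.
The first list gives $c_a=0$ for $a\leq r-\ceil{d/2}$, and the second for $r-\ceil{d/2}<a\leq2r-d$.
If $d=2r$, take $g=X^r$.
In each case $g\in G_m$.
\end{proof}

The next result contains Theorem \ref{ThmBlocks}(1), by Remarks \ref{RemOpen} and \ref{RemCut}.

\begin{prop}\label{PropSimple}
Assume $m\geq r$, and assume $m\geq r+1$ if $d=r$ and $r$ is odd.
Then \eqref{SimpleMap} is injective for a general $g\in G_m$.
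\end{prop}

\begin{proof}
We use induction on $r$.
By Remark \ref{RemCut} we may assume $1\leq d\leq2r$ and work modulo $X^d$.
Let $g_0+Yg_1\in G_m$ be general, where $g_0\in\kk[X]$ and $g_1\in G_{m-2}$.
Consider the matrix of multiplication by $\tau g_0+Yg_1$ in the monomial bases.
The rows indexed by monomials not divisible by $Y$ are multiples of $\tau$.
Divide them by $\tau$, and then set $\tau=0$.
The result is the matrix of
\[
h_0+Yh_1\longmapsto(g_0+Yg_1)h_0+Y^2g_1h_1\qquad(h_0\in\kk[X]),
\]
and it is enough to show that this map is injective.

Let $h_0+Yh_1$ be in the kernel, written without terms divisible by $X^d$.
Reducing modulo $Y^2$ and applying Lemma \ref{LemmaRow}, we get $h_0=0$.
A monomial $X^aY^b$ of $h_1$ satisfies $a<d$ and $a+2b\leq2r-d-2$, hence $a+b\leq r-2$.
If $r=1$, this forces $h_1=0$.
If $r\geq2$, we may regard $h_1$ as an element of $S_{r-2,d-2}$.
Under the isomorphism $Y^2B_r\cong B_{r-2}$, the condition on $Y^2g_1h_1$ becomes
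\[
g_1h_1\in U_{r-2,d-2}+(X^d).
\]
The triple $(r-2,d-2,m-2)$ satisfies the hypothesis of the proposition.
By induction and Remark \ref{RemCut}, $h_1\in(X^d)$, and so $h_1=0$.
\end{proof}

\section{Double blocks}\label{SecDouble}

Put $\gamma=g+\eps g'$, and define subspaces of $B_r[\eps]$ by
\[
\mathbf S_{r,d}=S_{r,d}\oplus\eps S_{r,d+1},\qquad\mathbf U_{r,d}=U_{r,d+1}\oplus\eps U_{r,d}.
\]
By the degree computation of Section \ref{SecSimple}, the component of weight $3(2r-d+m)$ of the map \eqref{Cech} for $\mathcal D_r(m+2r)$ is
\begin{equation}\label{DoubleMap}
\gamma\colon\mathbf S_{r,d}\longrightarrow B_r[\eps]/\mathbf U_{r,d}.
\end{equation}
Source and target have the same dimension by \eqref{Square}, and for a unit $\gamma$ the map is bijective when $d<0$ or $d>2r$.
So parts (2) and (3) of Theorem \ref{ThmBlocks} follow from the next statement.

\begin{prop}\label{PropDouble}
Let $m\geq r+1$ and $(\ch\kk,m,r,d)\neq(2,2,1,0)$.
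Then \eqref{DoubleMap} is injective for a general $\gamma\in G_m\oplus\eps G_{m-1}$.
\end{prop}

\begin{proof}
\textbf{Step 1.}
Try $\gamma=(1+\eps)g$ with $g\in G_{m-1}$ general.
If $h+\eps h'$ lies in the kernel, then
\[
g(h+h')\in U_{r,d}\qquad\text{and}\qquad gh\in U_{r,d+1}.
\]
Suppose that \eqref{SimpleMap} is injective for both $d$ and $d+1$.
Since $h+h'\in S_{r,d}$, the first relation gives $h=-h'\in S_{r,d+1}$, and then the second gives $h=h'=0$.
By Proposition \ref{PropSimple}, this settles everything except the cases
\[
m=r+1,\qquad r\text{ odd},\qquad d\in\{r-1,r\},
\]
which we assume from now on.

\smallskip
\noindent\textbf{Step 2.}
For $r\geq3$, we show that injectivity for $(r-2,d-2)$ implies injectivity for $(r,d)$.

The ideal $(X^{d+1})$ of $B_r[\eps]$ lies in $\mathbf S_{r,d}$ and meets $\mathbf U_{r,d}$ trivially.
As in Remark \ref{RemCut}, we may work modulo it.
Put $\sigma=X^{r-1}Y$; this monomial belongs to $\mathbf S_{r,d}$ only if $d=r-1$.
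The inequalities $a\leq d$ and $a+2b\leq2r-d$ imply $a+b\leq r-1$, unless $(a,b)=(d,r-d)$.
So every element of the source has a unique expression, without terms divisible by $X^{d+1}$, as
\[
\eta_0+Y\eta_1,\qquad\eta_0\in\mathbf S_{r,d}\cap(\kk[X,\eps]+\kk\sigma),\qquad\eta_1\in\mathbf S_{r-2,d-2}.
\]
Let $\gamma_0+Y\gamma_1$ be general, with $\gamma_0\in\kk[X,\eps]$, and consider the matrix of $\tau\gamma_0+Y\gamma_1$.
Divide by $\tau$ the rows indexed by monomials not divisible by $Y$.
Since $Y\sigma=0$, the column indexed by $\sigma$, if present, is also a multiple of $\tau$, and it has zeros in those rows.
Divide it by $\tau$ as well.
At $\tau=0$ we obtain the map
\[
\eta_0+Y\eta_1\longmapsto(\gamma_0+Y\gamma_1)\eta_0+Y^2\gamma_1\eta_1.
\]
An element of its kernel with $\eta_0=0$ satisfies $\gamma_1\eta_1\in\mathbf U_{r-2,d-2}$, because $X^{d+1}=0$ in $B_{r-2}$.
It is therefore zero by the case $(r-2,d-2)$.
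Setting $K=(X^{d+1},Y^2)$, it remains to prove that
\begin{equation}\label{Local}
\gamma\eta_0\in\mathbf U_{r,d}+K\quad\Longrightarrow\quad\eta_0\in K
\end{equation}
for general $\gamma$.
This is an open condition, and we test it on $\gamma=(1+\eps)g$ with $g\in G_r$ general.

Let $c\in\{d,d+1\}$, and suppose that $u\in S_{r,c}\cap(\kk[X]+\kk\sigma)$ and $gu\in U_{r,c}+K$.
If $\sigma$ occurs in $u$, then $c=r-1$ and $\sigma\in(X^c)$.
So Lemma \ref{LemmaRow} applies, and gives $u\in(X^c)$.
Then $gu\in(X^c)\cap(U_{r,c}+K)\subseteq K$, and $u\in K$ because $g$ is a unit.
Now write $\eta_0=h+\eps h'$ in \eqref{Local}.
Taking $u=h+h'$ and $c=d$, we get $h+h'\in K$.
Hence $gh'\in U_{r,d+1}+K$, and taking $u=h'$ and $c=d+1$ we get $h'\in K$.
This proves \eqref{Local}.

\smallskip
\noindent\textbf{Step 3.}
We check the initial cases of the induction.

For $(r,d)=(1,1)$ we have $\mathbf S_{1,1}=\langle1,X,\eps\rangle$ and $\mathbf U_{1,1}=\langle1,Y,\eps\rangle$.
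The element $\gamma=1+Y+\eps X$ sends $1,X,\eps$ to the independent classes of $\eps X,X,\eps Y$.

For $(r,d)=(1,0)$ we have $\mathbf U_{1,0}=\langle1\rangle$, and $\eps Y$ is the only monomial outside $\mathbf S_{1,0}$.
For $\gamma=1+Y+\eps$ we get $\gamma^{-1}=1-Y-\eps+2\eps Y$, which is not in $\mathbf S_{1,0}$ if $\ch\kk\neq2$.

In characteristic $2$ we start the series $d=r-1$ at $(r,d)=(3,2)$ instead.
Take $g=1+X+Y+XY+Y^2$ and $g'=1+Y$.
In $B_3$ we have $g^2=1+X^2+Y^2$ and $g^4=1$, so $\gamma^{-1}=g^3+\eps g'g^2$, where
\begin{align*}
g^3&=1+X+Y+X^2+XY+X^3+X^2Y+XY^2+Y^3,\\
g'g^2&=1+Y+X^2+Y^2+X^2Y+Y^3.
\end{align*}
We need $\gamma^{-1}\colon\mathbf U_{3,2}\to B_3[\eps]/\mathbf S_{3,2}$ to be injective.
Its matrix is
\[
\begin{array}{c|cccccc}
&1&Y&Y^2&X&\eps&\eps Y\\ \hline
Y^3&1&0&1&0&0&0\\
XY^2&1&1&1&0&0&0\\
\eps Y^3&1&1&1&0&1&0\\
\eps Y^2&1&1&1&0&0&1\\
\eps XY^2&0&0&0&1&1&1\\
\eps X^2Y&1&1&0&0&1&1
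\end{array}
\]
Let $(c_1,\dots,c_6)$ be in the kernel.
The first two rows give $c_1=c_3$ and $c_2=0$.
The other four give, in turn, $c_5=0$, $c_6=0$, $c_4=0$ and $c_1=0$.
\end{proof}

\section{Examples of non-maximal rank}\label{SecExamples}

We keep the notation of Theorem \ref{ThmMain}.
Each of the following examples exhibits a map $\pi_t$ that is neither injective nor surjective.
We use the fact that $P/I$ is a free $A$-module on $1,z,\dots,z^{m-1}$.
Its largest weight is therefore that of $y^Nz^{m-1}$, namely $3(\theta-1)$.

\begin{example}\label{Ex1}
Let $\ell\geq3m+3$ and $t=3m$.
The form $f$ is a nonzero element of $\ker\pi_t$.
The weights occurring in $R^{\leq t}$ are at most $3t<3(\theta-1)$, so $\pi_t$ is not surjective.
\end{example}

\begin{example}\label{Ex2}
Let $m$ be odd, $\ell\in\{3m+1,3m+2\}$ and $t=N-1$.
No power of $y$ has weight $3m$, so $I\subseteq(x,z,y^{N+1})$ and $y^N\notin\ini(I)$.
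Hence $\pi_t$ is not surjective, and $H^1(\V_f(t))\neq0$.
Since $\chi(\V_f(t))=(N-\theta)\dim A\geq0$, we also have $\ker\pi_t=H^0(\V_f(t))\neq0$.
\end{example}

\begin{example}\label{Ex3}
Let $\ch\kk=m=2$, $\ell\in\{6,7\}$ and $t=\ell-2$.
We have $z^2\in(f)+\fa^2z+\fa^3$.
Since squaring is additive,
\[
z^4\in(f)+\fa^4z^2+\fa^6\subseteq(f)+\fa^6 .
\]
Thus $x^{\ell-6}z^4\in\ker\pi_t$.
The dimensions of the source and of the target are $35$ and $42$ for $\ell=6$, and are both $56$ for $\ell=7$.
So $\pi_t$ is not surjective either.
\end{example}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Propositions \ref{PropBalanced} and \ref{PropDict} show that (3) implies (2).
If (2) holds, then $\pi_t$ is injective for $t\leq\floor\theta-1$ and surjective for $t\geq\ceil\theta-1$, which gives (1).
Examples \ref{Ex1}--\ref{Ex3} show that (1) implies (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorMain}]
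In the two listed cases $\theta$ is an integer not exceeding $\ell$, so $\ini(I)=J_\theta=\fm^\theta$.
For $\ell=3m-2$ this is Conjecture \ref{Conj1}.
In that case $\V_f$ is pure of index $\ell$, so \eqref{Cech} is bijective for $t=\ell-1$, and this is Conjecture \ref{Conj2}.

Conversely, suppose $\ini(I)=\fm^t$.
Then $t\leq\ell$ and condition (1) of Theorem \ref{ThmMain} holds.
Comparing the largest weights of $P/I$ and $P/\fm^t$ gives $t=\theta$.
Hence $\ell\equiv1\pmod3$ and $\ell\geq3m-2$, and condition (3) leaves only the listed cases.
\end{proof}

\begin{remark}\label{RemGenus}
Let $\kk$ be algebraically closed.
By the main theorem of \cite{BLS}, Conjecture \ref{Conj1} for a given $m\geq2$ implies that \eqref{Bound} is attained for $d=s\in\{3m-1,3m,3m+1\}$.
It is attained for $d=s\leq4$ by \cite{S2}.
By \cite[Proposition 6.1]{BLS}, if it is attained for the pair $(s-1,s-1)$, then it is attained for all $(d,s)$ with $d\geq2s-1$.
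So Corollary \ref{CorMain} gives the sharpness of \eqref{Bound} for $d=s$ and for $d\geq2s-1$ in every characteristic.
\end{remark}

\section{The cases $e\equiv1$ or $2$ modulo $3$}\label{SecOther}

\begin{proof}[Proof of Theorem \ref{ThmDegree}]
Suppose $e\leq\ell+1$, and delete from $f$ the terms lying in $\fa^\ell$.
What remains is nonzero, since it has a term $z^c$, $xz^c$ or $yz^c$.
Its terms free of $z$ have degree less than $\ell$, and the others have degree at most $e-2<\ell$.
So the condition $e\geq\ell+2$ is necessary.

Assume now $e\geq\ell+2$, and let $m=\floor{e/3}$.
Let $g$ be a general form of weight $3m$, and let $1\leq\ell'\leq3m-2$.
By Proposition \ref{PropBalanced}, the bundle attached to $g$ and $\ell'$ has all its indices $\geq\ell'$.
In other words,
\begin{equation}\label{Monic}
\text{if $gh$ is congruent modulo $\fa^{\ell'}$ to a polynomial of degree $<\ell'$, then $h\in\fa^{\ell'}$.}
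\end{equation}
This settles the case $e=3m$.

If $e$ is not a multiple of $3$, then $f\in\fa$, and multiplication by $f$ induces a map
\[
\mu_f\colon P/\fa^{\ell-1}\longrightarrow R/R^{\leq\ell-1}.
\]
It suffices to show that $\mu_f$ is injective.
Polynomials of degree less than $\ell$ involve finitely many weights, so we may fix the weight $w$ of the source and choose $f$ depending on $w$.
If $\ell\leq3m-1$, take $f=xg$ for $e=3m+1$ and $f=yg$ for $e=3m+2$, and apply \eqref{Monic} with $\ell'=\ell-1$.

The only case left is $e=3m+2$ and $\ell=3m$.
Let $f=\tau f_0+yg$ with $f_0\in\kk[x,z]$.
Dividing rows by $\tau$ as in Proposition \ref{PropSimple}, we specialize $\mu_f$ to
\[
h_0+yh_1\longmapsto(f_0+yg)h_0+y^2gh_1\qquad(h_0\in\kk[x,z]).
\]
An element of the kernel with $h_0=0$ is zero, by \eqref{Monic} with $\ell'=\ell-2$.
It is therefore enough to find $f_0$ and $g_0=g(x,0,z)$ for which $h_0\mapsto(f_0+yg_0)h_0\in R/R^{\leq\ell-1}$ is injective.

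Set $z=1$.
Then $h_0=\sum c_ax^a$, where $a\equiv w\pmod3$ and $0\leq a\leq\min(w,\ell-2)$.
The monomials of the target, in weight $w+e$, that are not divisible by $y^2$ are the $x^i$ with $i\in\Lambda_0$ and the $x^iy$ with $i\in\Lambda_1$, where
\[
\Lambda_j=\{i\geq0:\ i+j\leq\ell-1,\ \ 2i+j\geq2\ell-2-w,\ \ i\equiv w+2+j\ (\mathrm{mod}\ 3)\}.
\]
If $w\geq2\ell-4$, then every exponent $a$ lies in $\Lambda_1$; for $w=2\ell-4$, note that $a\geq2$.
So $g_0=1$ works.

Let $w\leq2\ell-5$.
The rule $i\mapsto2\ell-2-2i-j$, for $i\in\Lambda_j$, is a bijection from the disjoint union of $\Lambda_0$ and $\Lambda_1$ to the integers in $[0,w]$ congruent to $w$ modulo $3$.
Hence there are at most $|\Lambda_0|+|\Lambda_1|$ exponents $a$.
Choose $f_0=x^\alpha$ taking the smallest $a$ to $\min\Lambda_0$, and $g_0=x^\beta$ taking the largest $a$ to $\max\Lambda_1$.
If a set $\Lambda_j$ is empty, take the corresponding polynomial to be zero.
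We have $\alpha\geq0$, since the smallest $a$ is at most $2$ and $\min\Lambda_0\geq2$.
We have $\beta\geq0$, since $\max\Lambda_1$ is the largest integer not exceeding $\ell-2$ and congruent to $w$.
Moreover $\alpha,\beta<\ell$, $\alpha\equiv2$ and $\beta\equiv0\pmod3$, so these monomials come from forms of weights $e$ and $3m$.
If $h_0$ is in the kernel, then its first $|\Lambda_0|$ coefficients and its last $|\Lambda_1|$ coefficients vanish.
Hence $h_0=0$.
\end{proof}

\section{More than three variables}\label{SecMore}

For $c\geq1$ put $X_i=x_i^c$ and $A^{(c)}_r=\kk[X_1,\dots,X_{n-1}]/(X_1,\dots,X_{n-1})^{r+1}$.
An element of $\kk[X_1,\dots,X_{n-1},z^{-1}]$ is \emph{admissible} if it has weight $0$ and constant term $1$.
Only finitely many of its coefficients will matter, so we can speak of general admissible elements.
Given $b\geq2$, let $W_s$ be the subquotient module of $\kk[X_1,\dots,X_{n-1}]/(X_1^b,\dots,X_{n-1}^b)$ spanned by the monomials $X^\rho$ with $s-b<|\rho|\leq s$.

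\begin{lemma}\label{LemmaDigits}
Let $\phi$ be admissible in the $X_i$, and let $\psi$ be admissible in the $X_i^b$.
The bundles $\V(A^{(c)}_r,\phi(\tau X)\psi)$, for $\tau\neq0$, specialize to a bundle that has a filtration with quotients
\[
\V(W_{r-bj},\phi)\otimes\V(A^{(bc)}_j,\psi),\qquad0\leq j\leq r/b.
\]
\end{lemma}

\begin{proof}
The monomials of $A^{(c)}_r$ are the $X^{\rho+b\alpha}$ with $0\leq\rho_i<b$ and $|\alpha|\leq j(\rho)=\floor{(r-|\rho|)/b}$.
Use the basis $\tau^{|\rho|}X^{\rho+b\alpha}$.
The matrix of $\psi$ does not change.
A term $\tau^{|\delta|}X^\delta$ acts with coefficient $1$ if all the entries of $\rho+\delta$ are less than $b$, and with a positive power of $\tau$ otherwise.
At $\tau=0$, the span of the basis vectors with $j(\rho)\leq j$ is therefore stable.
The successive quotients are $W_{r-bj}\otimes A^{(bc)}_j$, with the operator $\phi\otimes\psi$.
\end{proof}

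\begin{lemma}\label{LemmaSym}
If $c=nq$ with $q\geq1$, then $\V(A^{(c)}_r,\psi)$ is pure of index $(n-1)qr$ for a general admissible $\psi$.
\end{lemma}

\begin{proof}
Let $\lambda=\sum_iX_iz^{-qi}$ and $\mathcal E=\V(A^{(c)}_1,1+\lambda)$.
The mean of the indices of $\mathcal E$ is $(n-1)q$.
Let $h_0+\sum h_iX_i$, with all $h_i\in\kk[z]$, be in the kernel of \eqref{Cech} for $t=(n-1)q-1$.
Then $\deg h_0<(n-1)q$ and $\deg(h_i+z^{-qi}h_0)<-q$ for $1\leq i\leq n-1$.
The latter condition kills the coefficients of $z^{q(i-1)},\dots,z^{qi-1}$ in $h_0$.
So $h_0=0$, and then every $h_i$ is zero.
Thus $\mathcal E\cong\OO(-(n-1)q)^{\oplus n}$.

Write $X_0$ for the basis vector $1$ of $A^{(c)}_1$.
On $\Sym^sA^{(c)}_1$, the operator $1+\lambda$ acts by the substitution $X_0\mapsto X_0+\lambda$.
In characteristic zero, the map
\begin{equation}\label{Divided}
X^\rho\longmapsto X^\rho X_0^{s-|\rho|}/(s-|\rho|)!
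\end{equation}
turns multiplication by $\exp\lambda$ on $A^{(c)}_s$ into this substitution.
Hence $\V(A^{(c)}_r,\exp\lambda)\cong\Sym^r\mathcal E$, which is pure of the stated index.

In characteristic $p>0$, take $b=p$ and $\phi=\sum_{i<p}\lambda^i/i!$.
Now \eqref{Divided} identifies $W_s$ with the span of the products of $s$ variables in $\kk[X_0,\dots,X_{n-1}]/(X_0^p,\dots,X_{n-1}^p)$.
So $\V(W_s,\phi)$ is the $s$-th component of the quotient of $\Sym\mathcal E$ by the $p$-th powers of the local sections of $\mathcal E$.
It is therefore pure of index $(n-1)qs$.
We argue by induction on $r$, for all $q$ at once; the case $r=0$ is clear.
If $r\geq1$, every $j$ in Lemma \ref{LemmaDigits} is less than $r$.
For general $\psi$, each quotient in that lemma is then pure of index
\[
(n-1)q(r-pj)+(n-1)pqj=(n-1)qr,
\]
and we conclude by Remark \ref{RemOpen}.
\end{proof}

\begin{lemma}\label{LemmaFour}
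Let $n=b=4$ and $c=1$.
For a general admissible $\phi$, the bundle $\V(W_{4i},\phi)$ is pure of index $3i$ for every $i\geq0$.
\end{lemma}

\begin{proof}
The algebra $\kk[x_1,x_2,x_3]/(x_1^4,x_2^4,x_3^4)$ is Gorenstein with socle in degree $9$.
So $W_0$ and $W_{12}$ are one-dimensional, of degrees $0$ and $9$, and $W_{4i}=0$ for $i\geq4$.
By duality, $\V(W_8,\phi^{-1})\cong\V(W_4,\phi)^\vee(-9)$, and $\phi^{-1}$ is general when $\phi$ is.
It remains to treat $W_4$.
It has dimensions $3,6,10,12$ in degrees $1,2,3,4$, so the mean of the indices is $3$.

Take $\phi=1+z^{-1}Q+z^{-1}C_1+z^{-2}C_2$, where
\[
Q=x_1x_3+x_2^2,\qquad C_1=x_1^2x_2,\qquad C_2=x_2x_3^2.
\]
Suppose that $h\in W_4[z]$ and $\deg(\phi h)\leq2$.
Then $h\equiv L_1+zL_2+Q'\pmod{\fa^3}$, where $L_1,L_2$ are linear and $Q'$ is quadratic in $x_1,x_2,x_3$.
The quartic part of the coefficient of $z^{-1}$ in $\phi h$ must vanish, that is,
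\[
C_1L_1+C_2L_2+QQ'=0\quad\text{in }W_4 .
\]
The six products $x_iC_j$ are distinct nonzero monomials.
Modulo them, the products of $Q$ with $x_1^2$, $x_3^2$, $x_1x_2$, $x_2x_3$, $x_2^2$, $x_1x_3$ are
\[
x_1^3x_3,\quad x_1x_3^3,\quad x_1x_2^3,\quad x_2^3x_3,\quad x_1x_2^2x_3,\quad x_1^2x_3^2+x_1x_2^2x_3,
\]
which are independent.
Hence $L_1=L_2=Q'=0$.
Then $h$ lies in $\fa^3$ and $h=\phi h$ has degree at most $2$, so $h=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMore}]
(1) and (2).
The monomials of $A=A^{(1)}_{nk}$ have weight at most $n(n-1)k$.
So, for $m\geq(n-1)k$ and any admissible $F$, the element $z^mF$ is congruent modulo $\fa^\ell$ to a form $f$ of weight $nm$, and $\V_f=\V(A,F)(-m)$.
Apply Lemma \ref{LemmaDigits} with $c=1$, $b=n$, $r=nk$ and $\psi$ general.
By Lemma \ref{LemmaSym}, the bundles $\V_f$ specialize to a bundle filtered by direct sums of copies of
\[
\V(W_{ni},\phi)\big((n-1)i-\theta\big),\qquad0\leq i\leq k.
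\]
For $n=4$ and $\phi$ general, these are pure of index $\theta$ by Lemma \ref{LemmaFour}.
For arbitrary $n$ take $\phi=1$.
Their indices are then $\theta+|\rho|-(n-1)i$, where $n(i-1)<|\rho|\leq ni$ and $0\leq|\rho|\leq(n-1)^2$.
The difference $|\rho|-(n-1)i$ is zero for $i=0$ and for $i=n-1$, and lies in $[i-n+1,i]$ for $1\leq i\leq n-2$; larger values of $i$ do not occur.
So all the indices lie within $n-2$ of $\theta$.
Both statements follow from Remark \ref{RemOpen} and Proposition \ref{PropDict}.

(3).
If $x_{n-1}^az^c$ has weight $nm$, then $c\equiv m\pmod{n-1}$, so $c\geq2$.
Hence $I$ is contained in the monomial ideal $(x_1,\dots,x_{n-2},x_{n-1}^\ell,z^2)$.
Therefore $\ini(I)$ does not contain $x_{n-1}^{\ell-1}z$, which belongs to $J_\theta=\fm^\ell$.

(4).
After scaling $f$, we have
\[
z^{-m}f\equiv1+z^{-1}Q+z^{-1}C_1+z^{-2}C_2\pmod{\fa^4},
\]
where $Q\neq0$ is a quadric and $C_1,C_2$ are cubics in $x_1,\dots,x_{n-1}$.
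Let $h=x_1^{n-5}(Q-C_1)$.
In the product $z^{-m}fh$ the two terms involving $z^{-1}QC_1$ cancel, and
\[
fh\equiv z^mx_1^{n-5}\big(Q-C_1+z^{-1}Q^2+z^{-2}QC_2\big)\pmod{\fa^{n+1}}.
\]
This is a nonzero element of $R$ of degree at most $m+n-2=\theta-1$.
So $\pi_{\theta-1}$ is not injective, and $\ini(I)\not\subseteq J_\theta$.
\end{proof}

\end{document}
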